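\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\Cov}{Cov}

\title{Fej\'er approximation of arbitrary Anosov maps on tori:\\ sharp rates and the whole rate function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crimmins and Froyland compute the SRB measure, the variance and the large deviation rate function of a toral Anosov map from a Fej\'er-weighted Fourier truncation of its transfer operator. Their convergence proof needs an additional hypothesis on the map, and it reaches the rate function only near the mean. We remove the hypothesis. With modes up to order $n$, the errors in the SRB measure and the variance are $O(n^{-1}\log n)$ and $O(n^{-1}\log^2 n)$, and an example attains both bounds. We then determine when the whole rate function is recovered. This is always the case on $\T^2$ and $\T^3$, and it fails for a smooth map of $\T^d$ for each $d\ge4$. For Jackson weights of order $\ell$ the exact condition is $d<4\ell$.
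\end{abstract}

\tableofcontents

\section{Introduction}

Let $T$ be an Anosov diffeomorphism of $\T^d$ and $g$ a smooth observable. We are concerned with computing the Sinai--Ruelle--Bowen (SRB) measure $\mu$, the variance $\sigma^2$ in the central limit theorem for $g$, and the rate function $I$ that governs large deviations of the Birkhoff averages of $g$. All three are determined by the leading eigenvalue of the transfer operator twisted by $e^{zg}$. Crimmins and Froyland \cite{CF} approximate this operator by keeping the Fourier modes of order at most $n$ and damping them with Fej\'er weights. The resulting matrix is cheap to form and needs no information about the hyperbolic splitting. It has since been used to compute optimal linear responses \cite{FP}.

Damping the modes amounts to adding noise to the map. The stability of $\mu$ under small noise goes back to Kifer \cite{Kif74} and Young \cite{You86}. Gou\"ezel and Liverani \cite{GL}, using the perturbation theorem of Keller and Liverani \cite{KL}, proved that the isolated spectrum is stable when one composes random maps that are all close to $T$. For small diffusions around hyperbolic flows, Kifer \cite{Kif90a} showed that twisted principal eigenvalues converge to the topological pressure. None of these results applies to the Fej\'er kernel, which makes a jump of macroscopic size with probability of order $1/n$.

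Several other discretisations are known to converge. Ulam's method does so on Markov partitions \cite{F95}, or after a preliminary smoothing \cite{DJ,BKL}. Faure and Roy \cite{FR} treat Fourier truncations of analytic maps that preserve constant cones. Faure, Roy and Sj\"ostrand \cite[Section 7]{FRS} recover the Ruelle resonances of any $\Cc^\infty$ Anosov map from a smooth frequency cutoff, for which long jumps are negligible. The paper \cite{CF} also contains a scheme that mollifies first and then truncates at a sufficiently high order.

For the Fej\'er scheme itself, the best result we know is that of \cite[Section 6]{CF}. It assumes that all translates of the transfer operator are uniformly bounded on the spaces of \cite{GL}. This is verified there for an iterate of $T$ when the stable directions are nearly constant. No rates are given, and $I$ is approximated only near $\int g\dd\mu$, although the computations in \cite{CF} extend far from this point.

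We prove three things. First, the scheme converges for \emph{every} $\Cc^{r+1}$ Anosov diffeomorphism of $\T^d$ with $r>1$, which is the regularity assumed in \cite{CF}. The errors are $O(n^{-1}\log n)$ for $\mu$ and $O(n^{-1}\log^2n)$ for $\sigma^2$ (Theorem \ref{thm:local}). Second, these bounds are optimal, logarithms included (Theorem \ref{thm:logs}). Third, the Fej\'er scheme recovers the \emph{whole} rate function for all Anosov maps of $\T^d$ if and only if $d\le3$ (Theorems \ref{thm:global} and \ref{thm:failure}, Corollary \ref{cor:threshold}). The obstruction for $d\ge4$ is a long jump that carries a piece of unstable manifold onto a stable manifold. Jackson weights remove it in any given dimension, without enlarging the matrix.

As in \cite{CF}, we split the kernel into short and long jumps. We then estimate the long jumps on $L^1$, where translations are isometries, instead of on an anisotropic space. Moving between the two settings costs a power of $n$, which is recovered after $O(\log n)$ iterates; polynomial losses are traded against spectral stability in a related way in \cite{BKL}. For large twists we use a version, for noisy orbits, of the volume lemma of Bowen and Ruelle \cite{BR}. We do not treat the unweighted truncation or eigenvalues other than the leading one, and our constants are not explicit.

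Section \ref{sec:review} defines the schemes and collects the results that we quote. Section \ref{sec:short} analyses the short jumps. Section \ref{sec:local} deals with the SRB measure and the variance, and Section \ref{sec:global} with the whole rate function. Section \ref{sec:sharp} constructs the examples. The volume estimate is proved in Appendix \ref{app:volume}.

\section{A review of the schemes and of the background theory}\label{sec:review}

Throughout, $T$ is an Anosov diffeomorphism of $\T^d=\R^d/\Z^d$ with H\"older continuous derivative. It is topologically mixing \cite[Section 18.6]{KH}. The splitting is $E^s\oplus E^u$, with dimensions $d_s,d_u$, and
\[
d_*=\min\{d_s,d_u\}.
\]
We write $J^u,J^s$ for the Jacobians of $T$ along $E^u,E^s$. The transfer operator is $\LL f=(f/|\det DT|)\circ T^{-1}$, and $\tau_yf=f(\cdot-y)$. Integrals with no indicated measure are with respect to Lebesgue measure. The letters $c,C$ denote positive constants independent of $n$, and $n$ is always taken large enough.

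\subsection{Weighted Fourier schemes}

We consider kernels $K_n$ on $\T^d$ satisfying the following conditions.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} $K_n$ is even and non-negative, $\int K_n=1$, and $\widehat K_n(k)=0$ when $\|k\|_\infty>n$.
\item\label{K2} There is $\beta\ge1$ such that $\int_{|y|>t}K_n\le C(nt)^{-\beta}$ for all $t>0$.
\end{enumerate}
The main examples are the Jackson kernels of order $\ell\ge1$,
\begin{equation}\label{eq:jackson}
F^\ell_n(y)=c_{n,\ell}\prod_{i=1}^d\Big(\frac{\sin\pi Ly_i}{\sin\pi y_i}\Big)^{2\ell},\qquad L=\lfloor n/\ell\rfloor+1,\qquad c_{n,\ell}\asymp n^{d(1-2\ell)}.
\end{equation}
They satisfy \ref{K1} and \ref{K2} with $\beta=2\ell-1$. The kernel $F_n^1$ is the Fej\'er kernel of \cite{CF}.

For a continuous potential $\varphi$ put
\[
\LL_n(\varphi)f=K_n*\LL(e^{\varphi}f),\qquad f\in L^1(\T^d).
\]
The non-zero eigenvalues of this operator are those of the finite matrix
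\[
\widehat K_n(j)\int e^{\varphi(x)}e^{2\pi i(k\cdot x-j\cdot Tx)}\dd x,\qquad\|j\|_\infty,\|k\|_\infty\le n.
\]
For real $\varphi$, let $P_n(\varphi)$ be the logarithm of its spectral radius. Consider the Markov chain $X_j=TX_{j-1}+Y_j$, where the $Y_j$ are independent with density $K_n$. Then
\[
(\LL_n(\varphi)^*)^m1(x)=\E_x\exp\sum_{j<m}\varphi(X_j),
\]
and the supremum of this function is $\|\LL_n(\varphi)^m\|_{L^1}$. Hence $P_n(0)=0$, and $P_n$ is convex by H\"older's inequality.

\subsection{Pressure and the rate function}

The following facts are classical \cite{Bow,BR,Rue,KH}. Let $\varphi$ be real and H\"older, and put $\Phi=\varphi-\log J^u$ and $\Phi_m=\sum_{j<m}\Phi\circ T^j$. Then
\begin{equation}\label{eq:pressure}
P(\varphi):=\sup_\nu\Big(\ent(\nu)+\int\Phi\dd\nu\Big)=\lim_{m\to\infty}\frac1m\log\int\exp\sum_{j<m}\varphi\circ T^j,
\end{equation}
where $\nu$ ranges over invariant probability measures and $\ent$ is entropy. The supremum is attained by a unique measure $\nu_\varphi$, which is ergodic, fully supported and of positive entropy. We have $\nu_0=\mu$ and $P(0)=0$. Two potentials have the same maximising measure only if they are cohomologous up to a constant.

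Let $B_m(x,\delta)=\{x':|T^jx'-T^jx|\le\delta\text{ for }0\le j\le m\}$. For small $\delta$ the Gibbs property holds:
\begin{equation}\label{eq:gibbs}
C^{-1}\le\frac{\nu_\varphi(B_m(x,\delta))}{e^{\Phi_m(x)-mP(\varphi)}}\le C.
\end{equation}
Here $C$ depends on $\varphi$ only through a bound for its H\"older norm.

For a real H\"older observable $g$, the function $z\mapsto P(zg)$ is real analytic. Its first two derivatives at $0$ are $\int g\dd\mu$ and $\sigma^2$. Call $g$ \emph{non-degenerate} if it is not cohomologous to a constant. In that case $z\mapsto P(zg)$ is strictly convex, and its derivative maps $\R$ onto $(s_-,s_+)$, where $s_\pm$ are the extreme values of $\int g\dd\nu$. The rate function \cite{OP,Kif90b} and its approximation are
\[
I(s)=\sup_{z\in\R}\big(sz-P(zg)\big),\qquad I_n(s)=\sup_{z\in\R}\big(sz-P_n(zg)\big).
\]

\begin{lemma}\label{lem:legendre}
Let $g$ be non-degenerate and suppose that $\epsilon_n=\sup_{z\in[-Z,Z]}|P_n(zg)-P(zg)|$ tends to $0$. Then, for large $n$, we have $|I_n-I|\le\epsilon_n$ on the image of $[-Z/2,Z/2]$ under $z\mapsto\frac{\mathrm d}{\mathrm dz}P(zg)$.
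\end{lemma}

\begin{proof}
Let $s$ be the image of $z_s$. By strict convexity and compactness, $sz-P(zg)$ is larger at $z_s$ than at $\pm Z$ by an amount $c>0$ independent of $s$. Once $2\epsilon_n<c$, the concave function $sz-P_n(zg)$ is also larger at $z_s$ than at $\pm Z$. Both suprema may then be restricted to $[-Z,Z]$.
\end{proof}

\subsection{The spaces of Gou\"ezel and Liverani}

Suppose that $T$ is $\Cc^{r+1}$ with $r>1$. For an integer $p\ge1$ and $q>0$ with $p+q<r$, let $B^{p,q}$ be the complexification of the space constructed in \cite{GL}. We regard it as a space of distributions on which $\LL$ acts by push-forward, so the choice of a smooth reference measure plays no role. We need only the following properties.
\begin{enumerate}[label=(GL\arabic*)]
\item\label{GL1} The inclusions $\Cc^r\subset B^{p,q}\subset(\Cc^q)^*$ are continuous. Multiplication by $u$ has norm at most $C\|u\|_{\Cc^r}$. Partial derivatives are bounded from $B^{p,q}$ to $B^{p-1,q+1}$. See \cite[(2.2), Lemma 3.2 and Section 4]{GL}.
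\item\label{GL2} There is $\eta>0$ such that the operators $\tau_y\LL$ with $|y|\le\eta$ are uniformly bounded on $B^{p,q}$. These are the transfer operators of the maps $T+y$. See \cite[Section 7]{GL}.
\item\label{GL3} If $\eta$ is small enough, there are $C$ and $\theta_0<1$ with the following property. Let $\nu$ be a probability measure on $\{|y|\le\eta\}$ with $\int|y|\dd\nu$ sufficiently small, and put $A=\int\tau_y\LL\dd\nu(y)$. Then there is an $A$-invariant $v\in B^{p,q}$ of integral one such that
\[
\Big\|A^mf-v\int f\Big\|_{p,q}\le C\theta_0^m\|f\|_{p,q}\qquad(m\ge0).
\]
See \cite[Theorems 2.3 and 2.7]{GL}, which rest on \cite{KL}.
\end{enumerate}

\section{The operator with short jumps}\label{sec:short}

Fix a small $\eta>0$ and a smooth even function $\chi:\T^d\to[0,1]$ that equals $1$ for $|y|\le\eta/2$ and vanishes for $|y|\ge\eta$. Normalising $\chi K_n$ and $(1-\chi)K_n$ gives probability densities $K_n^0$ and $K_n^1$ with
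\begin{equation}\label{eq:split}
K_n=(1-\omega_n)K_n^0+\omega_nK_n^1,\qquad\omega_n=\int(1-\chi)K_n\le Cn^{-\beta}.
\end{equation}
We call a jump \emph{short} if it is drawn from $K_n^0$ and \emph{long} if it is drawn from $K_n^1$. Put $A_n(\varphi)f=K_n^0*\LL(e^\varphi f)$. Then
\begin{equation}\label{eq:long}
\|\LL_n(\varphi)-A_n(\varphi)\|_{L^1}\le Cn^{-\beta}e^{\|\varphi\|_\infty}.
\end{equation}
For $0<\alpha\le2$ let $\Delta_n=\int|y|^\alpha K_n(y)\dd y$. By \ref{K2},
\begin{equation}\label{eq:moments}
\Delta_n\le Cn^{-\min\{\alpha,\beta\}}\ \text{ if }\alpha\ne\beta,\qquad\Delta_n\le Cn^{-\beta}\log n\ \text{ if }\alpha=\beta.
\end{equation}

The first proposition concerns real potentials of any size. Its second inequality gains a factor $n^{-\kappa}$, which decides the borderline case $\beta=d_*$ in Section \ref{sec:global}.

\begin{proposition}\label{prop:volume}
Let $0<\alpha\le2$, let $T$ be $\Cc^{1+\alpha}$, and let $\eta$ be small enough. For each $M$ there are $C$ and $\kappa\in(0,1/2]$ such that, for real $\varphi$ with $\|\varphi\|_{\Cc^\alpha}\le M$, large $n$ and all $m\ge0$, the function $u_m=(A_n(\varphi)^*)^m1$ satisfies
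\begin{align}
\int u_m&\ge C^{-1}e^{m(P(\varphi)-C\Delta_n)},\label{eq:lower}\\
\sup_x\int_{B(x,1/n)}u_m&\le Cn^{-d_s-\kappa}e^{m(P(\varphi)+C\Delta_n)}.\label{eq:upper}
\end{align}
\end{proposition}

The second concerns small complex potentials. For complex $z$, we use $P(zg)$ to denote the analytic continuation.

\begin{proposition}\label{prop:gap}
Let $T$ be $\Cc^{r+1}$ with $r>1$, and let $\eta$ be small enough. There are $z_0,C,C_0>0$ and $\theta<1$ such that the following holds for large $n$, real $g$ with $\|g\|_{\Cc^r}\le1$, and complex $|z|\le z_0$. The operator $A=A_n(zg)$ on $L^1$ has an eigenvalue $a=a_n(z)$, analytic in $z$, with $|a-1|\le C|z|$ and with a rank-one eigenprojection $\Pi$. Moreover, with $m_n=\lceil C_0\log n\rceil$:
\begin{enumerate}[label=(\alph*)]
\item\label{gap:a} $\|A^m-a^m\Pi\|_{L^1}\le n^{-2}\theta^m$ for all $m\ge m_n$;
\item\label{gap:b} $|a_n(z)-e^{P(zg)}|\le Cn^{-1+C|z|}$;
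\item\label{gap:c} if $r>3$, then $|a_n(z)-e^{P(zg)}|\le C\int|y|^2K_n(y)\dd y$.
\end{enumerate}
\end{proposition}

Proposition \ref{prop:volume} is proved in Appendix \ref{app:volume}.

\begin{proof}[The proof of Proposition \ref{prop:gap}]
Take $B=B^{1,q}$ with $0<q<r-1$, and $\theta_1\in(\theta_0,1)$. By \ref{GL3}, the resolvent of $A_n(0)$ on $B$ is bounded, uniformly in $n$, on the set where $|\zeta|\ge\theta_1$ and $|\zeta-1|\ge(1-\theta_1)/2$. By \ref{GL1} and \ref{GL2}, $\|A_n(zg)-A_n(0)\|_B\le C|z|$. For small $z_0$, the Neumann series and contour integration therefore give an analytic simple eigenvalue $a$, with projection $\Pi$, such that
\begin{equation}\label{eq:gapB}
\|A^m-a^m\Pi\|_B\le C\theta_1^m,\qquad|a-1|+\|\Pi-\Pi|_{z=0}\|_B\le C|z|.
\end{equation}
The same holds for the noiseless operator $f\mapsto\LL(e^{zg}f)$. Call its eigenvalue $\lambda(z)$. Since $\int\Pi1=1+O(|z|)$, we have
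\begin{equation}\label{eq:ratio}
a=\lim_{m\to\infty}\int A^{m+1}1\Big/\int A^m1.
\end{equation}
So $a$ does not depend on the choice of $B$, and it is positive for real $z$. The same formula for $\lambda$, together with \eqref{eq:pressure}, shows that $\lambda(z)=e^{P(zg)}$.

\emph{Part \ref{gap:a}.} By \ref{K1}, $\|K_n^0\|_{\Cc^r}\le Cn^D$ with $D=d+\lceil r\rceil$. By \ref{GL1}, $A$ maps $L^1$ to $B$, and $B$ to $L^1$, with norm at most $Cn^D$. Thus $\Pi=a^{-2}A\Pi A$ defines a rank-one projection on $L^1$ that commutes with $A$. By \eqref{eq:gapB},
\[
\|A^m-a^m\Pi\|_{L^1}=\|A(A^{m-2}-a^{m-2}\Pi)A\|_{L^1}\le Cn^{2D}\theta_1^m\qquad(m\ge2).
\]
It suffices to take $\theta\in(\theta_1,1)$ and $C_0$ large.

\emph{Part \ref{gap:b}.} Use Proposition \ref{prop:volume} with $\alpha=\min\{r,2\}>1$, so that $\Delta_n\le C/n$. For real $z$ we have $\int A^m1=\int u_m$. Hence \eqref{eq:lower}, \eqref{eq:upper} and \eqref{eq:ratio} give $|\log a_n(z)-P(zg)|\le C/n$. The analytic function $a_n-\lambda$ is therefore bounded by $C$ on the disc $|z|\le z_0$ and by $C/n$ on its real diameter. In either half-disc, the circular arc has harmonic measure at most $2|z|/z_0$ as seen from $z$. The two-constants theorem \cite[Section 4.3]{Ran} gives $|a_n(z)-\lambda(z)|\le Cn^{-1+2|z|/z_0}$.

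\emph{Part \ref{gap:c}.} Take $0<q<r-3$. After reducing $z_0$, we may use \eqref{eq:gapB} on $B^{1,q+2}$ for $A$, and on $B^{3,q}$ for the noiseless operator. The latter has an eigenvector $f=\mu+O(|z|)$ in $B^{3,q}$. Since $K_n^0$ is even, Taylor's formula gives
\[
Af-\lambda f=\int K_n^0(y)\int_0^1(1-t)\,(y\cdot\nabla)^2\tau_{ty}\LL(e^{zg}f)\dd t\dd y.
\]
By \ref{GL1} and \ref{GL2}, this has norm at most $C\int|y|^2K_n$ in $B^{1,q+2}$. Apply $\Pi$ and integrate. The left side becomes $(a-\lambda)\int\Pi f$, and $\int\Pi f=1+O(|z|)$.
\end{proof}

\section{Approximating the SRB measure and the variance}\label{sec:local}

The main result of this section holds in every dimension, with no condition on the hyperbolic splitting.

\begin{theorem}\label{thm:local}
Let $T$ be any $\Cc^{r+1}$ Anosov diffeomorphism of $\T^d$, $r>1$, and let $K_n$ satisfy \ref{K1} and \ref{K2}. There are $z_0,\gamma,C>0$ such that the following holds for large $n$, real $g$ with $\|g\|_{\Cc^r}\le1$, and complex $|z|\le z_0$. The operator $\LL_n(zg)$ has exactly one eigenvalue $\lambda_n(z)$ of modulus at least $1-\gamma$. It is simple and analytic in $z$, and
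\begin{equation}\label{eq:main}
|\lambda_n(z)-e^{P(zg)}|\le Cn^{-1+C|z|}.
\end{equation}
Consequently:
\begin{enumerate}
\item The unique invariant probability density $v_n$ of $\LL_n(0)$ satisfies
\[
\Big|\int gv_n-\int g\dd\mu\Big|\le C\,\frac{\log n}{n}.
\]
\item The variance $\sigma_n^2=(\log\lambda_n)''(0)$ satisfies
\[
|\sigma_n^2-\sigma^2|\le C\,\frac{\log^2n}{n}.
\]
More generally, the $j$th derivative of $\log\lambda_n(z)-P(zg)$ at $0$ is $O(n^{-1}\log^jn)$.
\item If $g$ is non-degenerate then, for each $\epsilon>0$, we have $I_n-I=O(n^{-1+\epsilon})$ uniformly on a neighbourhood of $\int g\dd\mu$.
\end{enumerate}
If $\beta>2$ and $r>3$, all of these errors are $O(n^{-2})$.
\end{theorem}

\begin{remark}
Item 1 is convergence in the dual of $\Cc^r$. Under their additional hypothesis, Crimmins and Froyland obtain convergence of $v_n$ in a weak anisotropic norm. We do not claim this in general.
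\end{remark}

\begin{remark}\label{rem:saturation}
The powers of $n$ are optimal for every $T$ that does not preserve Lebesgue measure. Choose $k\ne0$ such that $f(x)=e^{2\pi ik\cdot x}$ has $\int f\dd\mu\ne0$. The observable $f-f\circ T$ has $\mu$-average zero, whereas
\[
\int(f-f\circ T)v_n=(\widehat K_n(k)-1)\int(f\circ T)\,v_n.
\]
For the Fej\'er kernel, $1-\widehat K_n(k)\asymp1/n$. For any kernel satisfying \ref{K1} we have $1-\widehat K_n(k)\ge cn^{-2}$, since $k\cdot Y_1$ has a density on $\T^1$ bounded by $2n+1$. This is Korovkin's saturation phenomenon \cite{Kor}.
\end{remark}

\begin{proof}[The proof of Theorem \ref{thm:local}]
We use the notation of Proposition \ref{prop:gap}, and all norms are operator norms on $L^1$. Trivially $\|A^m\|\le e^{m|z|}$. Taking $m=m_n$ in part \ref{gap:a} gives
\[
\|\Pi\|\le Cn^{C|z|}.
\]
Let $0<\gamma<1-\theta$. For $|\zeta|\ge1-\gamma$ and $\zeta\ne a$,
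\[
(\zeta-A)^{-1}=\frac{\Pi}{\zeta-a}+R(\zeta),\qquad R(\zeta)=\sum_{m\ge0}\zeta^{-m-1}(A^m-a^m\Pi).
\]
The terms with $m\ge m_n$ contribute $O(1)$, by part \ref{gap:a}. Hence
\[
\|R(\zeta)\|\le Cm_n(1-\gamma)^{-m_n}n^{C|z|}.
\]
Choose $\gamma$, and then $z_0$, so small that $\|R(\zeta)\|$ and $\|\Pi\|$ are at most $Cn^{1/2}$ and $|a-1|\le\gamma/2$.

Put $E=\LL_n(zg)-A$, so that $\|E\|\le Cn^{-\beta}$ by \eqref{eq:long}. Put $\rho=C_1n^{-\beta}\|\Pi\|$, which tends to $0$. If $C_1$ is large, then $\|(\zeta-A)^{-1}E\|\le1/2$ whenever $|\zeta|\ge1-\gamma$ and $|\zeta-a|\ge\rho$. No such $\zeta$ lies in the spectrum of $A+tE$ for any $t\in[0,1]$.

The Riesz projection of $A+tE$ for the disc $|\zeta-a|<\rho$ is therefore continuous in $t$, and so has rank one throughout. This yields the simple eigenvalue $\lambda_n(z)$, which is analytic in $z$ and satisfies
\begin{equation}\label{eq:la}
|\lambda_n(z)-a_n(z)|\le Cn^{-\beta+C|z|}.
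\end{equation}
Together with part \ref{gap:b}, this proves \eqref{eq:main}.

On the circle $|z|=1/\log n$ the right side of \eqref{eq:main} is $O(1/n)$. Cauchy's estimates on that circle give the bounds on derivatives. Since $\lambda_n'(0)=\int gv_n$, items 1 and 2 follow. For real $z$ the operator is positive, so $\lambda_n(z)=e^{P_n(zg)}$. Item 3 follows from Lemma \ref{lem:legendre} with $Z$ small.

If $\beta>2$ and $r>3$, then part \ref{gap:c}, \eqref{eq:moments} and \eqref{eq:la} bound the left side of \eqref{eq:main} by $Cn^{-2}$ on a fixed smaller disc. We apply Cauchy's estimates and Lemma \ref{lem:legendre} on that disc.
\end{proof}

\section{Approximating the whole rate function}\label{sec:global}

We now allow real potentials of any size. Less smoothness is needed, but the tail exponent $\beta$ has to be compared with the dimensions of the splitting.

\begin{theorem}\label{thm:global}
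Let $0<\alpha\le2$, let $T$ be any $\Cc^{1+\alpha}$ Anosov diffeomorphism of $\T^d$, and let $K_n$ satisfy \ref{K1} and \ref{K2} with $\beta\ge d_*$. For each $M$ there are $C,\kappa>0$ such that, for large $n$ and real $\varphi$ with $\|\varphi\|_{\Cc^\alpha}\le M$,
\[
|P_n(\varphi)-P(\varphi)|\le C\big(\Delta_n+n^{d_*-\beta-\kappa}\big).
\]
In particular, let $g\in\Cc^\alpha$ be non-degenerate. On each compact subset of $(s_-,s_+)$, the functions $I_n$ converge uniformly to $I$ at a polynomial rate. For $s\notin[s_-,s_+]$ we have $I_n(s)\to\infty=I(s)$.
\end{theorem}

For the Fej\'er kernel the hypothesis says that $T$ has codimension one. This is automatic on $\T^2$ and $\T^3$, so the theorem covers the whole range of the two-dimensional rate function computed in \cite{CF}. For the kernel $F_n^2$ and a $\Cc^3$ map of codimension one, the error is $O(n^{-2})$ for all $\Cc^2$ potentials.

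\begin{proof}[The proof of Theorem \ref{thm:global}]
Write $A=A_n(\varphi)$ and $P=P(\varphi)$. Since $\LL_n(\varphi)\ge(1-\omega_n)A$ as positive operators, \eqref{eq:lower} gives
\[
P_n(\varphi)\ge P-C\Delta_n-Cn^{-\beta}.
\]

For the upper bound, suppose first that $d_*=d_u$. Let $V$ be a Schwartz function on $\R^d$ with $\widehat V=1$ on $[-1,1]^d$, and let $V_n$ be the periodisation of $n^dV(n\,\cdot)$. By \ref{K1}, $K_n=K_n*V_n$. Cutting $\R^d$ into cubes of diameter $1/n$, we obtain for $u\ge0$
\[
K_n*u\le\big\||V_n|*u\big\|_\infty\le Cn^d\sup_x\int_{B(x,1/n)}u.
\]
Now $u_{m+1}=e^\varphi\,(K_n^0*u_m)\circ T$ and $K_n^0\le2K_n$. So \eqref{eq:upper} gives
\[
\|A^m\|_{L^1}=\|u_m\|_\infty\le Cn^{d_u-\kappa}b^m\quad(m\ge0),\qquad b=e^{P+C\Delta_n}.
\]
Define $\|f\|_*=\sup_{m\ge0}b^{-m}\|A^mf\|_{L^1}$. Then
\[
\|f\|_{L^1}\le\|f\|_*\le Cn^{d_u-\kappa}\|f\|_{L^1},\qquad\|A\|_*\le b.
\]
By \eqref{eq:long}, $\|\LL_n(\varphi)\|_*\le b+Cn^{d_u-\kappa-\beta}$. This bounds the spectral radius as required.

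If $d_*=d_s$ we reverse time. Let $\widetilde\LL$ be the transfer operator of $T^{-1}$, and put $\widetilde\varphi=(\varphi-\log|\det DT|)\circ T^{-1}\in\Cc^\alpha$. The transpose of $\LL_n(\varphi)$ is
\[
u\longmapsto e^\varphi\,(K_n*u)\circ T=\widetilde\LL\big(e^{\widetilde\varphi}(K_n*u)\big).
\]
It has the same non-zero eigenvalues as $u\mapsto K_n*\widetilde\LL(e^{\widetilde\varphi}u)$, which is the scheme for $(T^{-1},\widetilde\varphi)$. The unstable Jacobian of $T^{-1}$ is $1/(J^s\circ T^{-1})$, and $\log|\det DT|$ is cohomologous to $\log J^u+\log J^s$. By the variational formula in \eqref{eq:pressure}, the pair $(T^{-1},\widetilde\varphi)$ also has pressure $P$. Its unstable dimension is $d_s$, so the first case applies.

The claim on $(s_-,s_+)$ follows from Lemma \ref{lem:legendre}. Finally, $\liminf_nI_n(s)\ge sz-P(zg)$ for every $z$, and the right side is unbounded in $z$ when $s\notin[s_-,s_+]$.
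\end{proof}

\section{Maps for which the results are sharp}\label{sec:sharp}

Both examples in this section are obtained from simple maps by a smooth change of coordinates. The coordinates are chosen so that a translation along the first axis takes unstable directions to stable ones. We write $e_1$ for the first coordinate vector.

\subsection{Failure far from the mean}

\begin{theorem}\label{thm:failure}
Let $K_n=F_n^\ell$, and let $S$ be a hyperbolic automorphism of $\T^d$ with $d_*\ge2\ell$. There are a map $T$, conjugate to a power of $S$ by a $\Cc^\infty$ diffeomorphism, and a non-degenerate $g\in\Cc^\infty$, such that
\[
\liminf_{n\to\infty}P_n(zg)\ge P(zg)+2\qquad\text{for all large }z,
\]
and
\[
\limsup_{n\to\infty}I_n(s)\le I(s)-2\qquad\text{for all $s<s_+$ close enough to }s_+.
\]
\end{theorem}

\begin{corollary}\label{cor:threshold}
Let $d\ge2$ and $K_n=F_n^\ell$. The convergence $I_n\to I$ holds on $(s_-,s_+)$ for all Anosov diffeomorphisms of $\T^d$ with H\"older derivative and all non-degenerate H\"older observables if and only if $d<4\ell$. For the Fej\'er scheme this means $d\le3$.
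\end{corollary}

\begin{proof}
If $d<4\ell$ then $d_*\le2\ell-1=\beta$, and Theorem \ref{thm:global} applies. If $d\ge4\ell$, apply Theorem \ref{thm:failure} to the product of $2\ell-1$ cat maps and a hyperbolic automorphism of $\T^{d-4\ell+2}$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:failure}]
Let $E^s,E^u$ be the invariant subspaces of $S$. Choose a norm $\|w\|=\max\{\|w^s\|,\|w^u\|\}$ in which $S|_{E^s}$ and $S^{-1}|_{E^u}$ have norm at most $\Lambda_0^{-1}<1$.

\paragraph{Step 1: The map.}
Let $W=\R^{2\ell}\times\{0\}\subset\R^d$, and pick small non-zero vectors $a\in E^u$ and $b\in E^s$. Choose a $\Cc^\infty$ diffeomorphism $h$ of $\T^d$ that is affine near $a$ and near $b$, with
\[
h(a)=0,\quad h(b)=e_1/2,\quad Dh(a)^{-1}W\subset E^u,\quad Dh(b)^{-1}W\subset E^s.
\]
Such an $h$ exists: orientation-preserving germs at two points, with distinct images, extend to a diffeomorphism. For $\xi\in W$ near $0$ and $t$ near $1/2$ we then have
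\[
a_\xi:=h^{-1}(\xi)\in E^u,\qquad b_{\xi,t}:=h^{-1}(\xi+te_1)\in E^s,
\]
and we may assume that both have norm at most $1$. Put
\[
T=hS^Nh^{-1},\qquad g=G\circ h^{-1},\qquad G(w)=-\sum_i\sin^2(\pi w_i),
\]
with $N$ to be chosen. Let $\Lambda=\Lambda_0^N$, and let $J$ be the unstable Jacobian of $S^N$.

The only invariant measure of $S^N$ with $\int G\dd\nu=0$ is $\delta_0$. So $g$ is non-degenerate and $s_+=0$. By \eqref{eq:pressure} and the upper semicontinuity of entropy,
\begin{equation}\label{eq:zerotemp}
\lim_{z\to\infty}P(zg)=-\log J.
\end{equation}

\paragraph{Step 2: Loops through a long jump.}
In the coordinate $w=h^{-1}(x)$, the chain has transition density
\[
K_n\big(h(w')-h(S^Nw)\big)\,|\det Dh(w')|.
\]
By \eqref{eq:jackson}, for $|y|\le1/(4L)$ and $t\in L^{-1}(\Z+\frac12)$,
\begin{equation}\label{eq:kernellower}
K_n(y)\ge cn^d,\qquad K_n(te_1+y)\ge cn^{d-2\ell}.
\end{equation}
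Let $\rho=c'/n$, where $c'$ is small and independent of $N$. Put
\[
U=\{w:\|w^s\|\le\rho,\ \|S^Nw^u\|\le\rho\}.
\]
Both $U$ and $S^NU$ lie in the ball of radius $\rho$. The volume of $U$ is $cn^{-d}/J$, with $c$ independent of $N$. Let $m$ be the least integer with $\Lambda^{1-m}\le\rho$. Then $m\to\infty$, $m=O(\log n)$ and $n\ge c'\Lambda^{m-2}$.

Take $\xi\in W\cap L^{-1}\Z^d$ near $0$ and $t\in L^{-1}(\Z+\frac12)$ near $1/2$. There are at least $cn^{2\ell+1}$ such pairs. For each of them set $w_0=w_{2m}=0$ and
\[
w_j=S^{N(j-m)}a_\xi\quad(0<j<m),\qquad w_j=S^{N(j-m)}b_{\xi,t}\quad(m\le j<2m).
\]
Consider the tube of paths $(x_j)_{0\le j\le2m}$ with $x_j\in w_j+U$. Along such a path, $\|x_j-S^Nx_{j-1}\|\le3\rho$ for $j\ne m$. At the remaining step, $S^Nx_{m-1}$ and $x_m$ are within $\rho$ of $a_\xi$ and $b_{\xi,t}$ respectively, so
\[
h(x_m)-h(S^Nx_{m-1})=te_1+O(\rho).
\]
If $c'$ is small, different pairs $(\xi,t)$ give disjoint tubes, and \eqref{eq:kernellower} applies at every step. From any $x_0\in U$, each tube thus has probability at least $(c_1/J)^{2m}n^{-2\ell}$, with $c_1$ independent of $N$.

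Fix $N$ so that $c_1\Lambda^{1/2}\ge e^3$. The union of the tubes has probability at least
\[
cn\,(c_1/J)^{2m}\ge c\,(e^3/J)^{2m},
\]
where $c$ may now depend on $N$. On every tube $\sum_jG(x_j)\ge-C$, because $\sum_j\|w_j\|$ and $m\rho$ are bounded. Hence, for $z\ge0$,
\[
(\LL_n(zg)^*)^{2m}1_{h(U)}\ge c\,e^{-Cz}(e^3/J)^{2m}\,1_{h(U)}.
\]
Iterating this inequality gives
\begin{equation}\label{eq:spurious}
P_n(zg)\ge3-\log J-C(1+z)/m\qquad(z\ge0).
\end{equation}
Together with \eqref{eq:zerotemp}, this proves the first assertion. Taking $z=0$ shows that $\log J\ge3$.

\paragraph{Step 3: The rate function.}
Fix $s\in(\int g\dd\mu,0)$. By Theorem \ref{thm:local}, $\int gv_n<s$ for large $n$. For $z\le0$, convexity then gives $sz-P_n(zg)\le z(s-\int gv_n)\le0$. For $z\ge0$ we use \eqref{eq:spurious}, noting that $s+C/m<0$ for large $n$. Thus
\[
\limsup_nI_n(s)\le\log J-3.
\]
On the other hand, choose $z_1>0$ with $P(z_1g)\le\frac12-\log J$. Then $I(s)\ge sz_1-P(z_1g)\ge\log J-1$ for $s\ge-1/(2z_1)$.
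\end{proof}

\subsection{The logarithms in the error bounds}

\begin{theorem}\label{thm:logs}
There are a $\Cc^\infty$ Anosov diffeomorphism of $\T^4$, an observable $g\in\Cc^\infty$ and $c>0$ such that the Fej\'er scheme satisfies, for all large $n$,
\[
\int gv_n-\int g\dd\mu\ge c\,\frac{\log n}{n},\qquad\sigma_n^2-\sigma^2\ge c\,\frac{\log^2n}{n}.
\]
\end{theorem}

The idea is to make a long jump land on the SRB measure of the inverse map. The orbit then has the wrong statistics for about $\log n$ steps.

\begin{proof}[The proof of Theorem \ref{thm:logs}]
We use Proposition \ref{prop:gap} with $r=4$, and write $m=m_n$ and $\omega=\omega_n\asymp1/n$. The invariant density and the variance of the chain with only short jumps are denoted by $v_n^0$ and $(\sigma_n^0)^2$. Part \ref{gap:c} and Cauchy's estimates give, for every smooth observable $u$ and its associated variances,
\begin{equation}\label{eq:shorterror}
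\Big|\int uv_n^0-\int u\dd\mu\Big|\le\frac{C\|u\|_{\Cc^4}}{n},\qquad|(\sigma_n^0)^2-\sigma^2|\le\frac{C\|u\|^2_{\Cc^4}}{n}.
\end{equation}

\paragraph{Step 1: The map.}
Let $S$ be a $\Cc^\infty$ Anosov diffeomorphism of $\T^2$ with $|\det DS|\ne1$ at some fixed point. Let $\mu_+$ and $\mu_-$ be the SRB measures of $S$ and $S^{-1}$. They are the $S$-equilibrium states of $-\log J^u$ and $\log J^s$. These potentials have pressure zero and differ at the fixed point, so they are not cohomologous up to a constant. Hence $\mu_+$ and $\mu_-$ are distinct ergodic measures, and are mutually singular.

Let $\pi_1,\pi_2$ be the projections of $\T^4=\T^2\times\T^2$. The exchange of the two factors belongs to $SO(4)$. Rotating the spheres centred at $0$, we obtain a diffeomorphism $H$ that equals this exchange on $B(0,1/8)$ and the identity outside $B(0,1/4)$. Put
\[
T=H^{-1}\circ(S\times S^{-1})\circ H,\qquad\text{so that}\qquad\mu=H^{-1}_*(\mu_+\times\mu_-).
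\]
Given $\epsilon>0$, choose a smooth $\phi:\T^2\to[0,1]$ with $\int\phi\dd\mu_+<\epsilon$ and $\int\phi\dd\mu_->1-\epsilon$. Put $g=\phi\circ\pi_1\circ H$. Then $\int gv_n^0\le2\epsilon$ for large $n$.

Let $U=B(e_1/2,1/16)$. On $U$ we have $\mu=\mu_+\times\mu_-$. For $x\in U$ and $|t-1/2|\le1/32$,
\begin{equation}\label{eq:swap}
g\big(T^j(x+te_1)\big)=\phi(S^j\pi_2x)\qquad(j\ge0).
\end{equation}

\paragraph{Step 2: The effect of one long jump.}
Let $Z_0=TX+Y$, where $X$ and $Y$ are independent with densities $v_n^0$ and $K_n^1$. Let $Z_1,Z_2,\dots$ follow by short jumps. We claim that there are $c_0,c_1>0$, independent of $\epsilon$, such that $k=\lfloor c_0\log n\rfloor\le m$ and
\begin{equation}\label{eq:claim}
\E\big[g(Z_j)g(Z_{i+j})\big]\ge c_1\qquad(i,j\ge0,\ i+j<k)
\end{equation}
for small $\epsilon$ and large $n$.

By \eqref{eq:jackson}, with probability at least some $c_2>0$ we have $Y=te_1+O(n^{-1/2})$ with $|t-1/2|\le1/32$. With probability $1-o(1)$, the next $k$ jumps all have size at most $n^{-1/2}$. If $c_0$ is small, then on these events $Z_j=T^j(TX+te_1)+o(1)$ for all $j<k$.

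Fix a smooth non-zero function $\psi$, supported in $U$, with values in $[0,1]$. By \eqref{eq:swap}, the left side of \eqref{eq:claim} is at least
\[
c_2\int(f\circ T)\,v_n^0-o(1),\qquad f=\psi\cdot(\phi\circ S^j\circ\pi_2)\cdot(\phi\circ S^{i+j}\circ\pi_2).
\]
If $c_0$ is small, then $\|f\circ T\|_{\Cc^4}\le C_\phi n^{1/2}$. By \eqref{eq:shorterror}, the integral equals $\int f\dd\mu+o(1)$. Since $\mu_-$ is $S$-invariant, $\int f\dd\mu\ge\int\psi\dd\mu-2\epsilon$. As $\mu$ has full support, the claim follows.

\paragraph{Step 3: Summing over the time of the jump.}
Let $(X_j)_{j\in\Z}$ be the stationary chain, each jump being long with probability $\omega$. Let $\E^0$ refer to the stationary chain with only short jumps. Fix $0\le i<3m$, put $\Psi=g(X_0)g(X_i)$, and consider the at most $5m$ jumps with indices in $(-2m,i]$.

With probability at least $1-5m\omega$ they are all short. In that case the density of $X_0$ is within $n^{-2}$ of $v_n^0$ in $L^1$, by part \ref{gap:a}. For each $0\le j<k-i$, the probability that only the jump with index $-j$ is long is at least $\omega/2$. In that case the density of $X_{-j-1}$ is within $n^{-2}$ of $v_n^0$, and \eqref{eq:claim} applies. These events are disjoint, $\Psi\ge0$, and $\E^0\Psi\le2\epsilon$. Hence
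\begin{equation}\label{eq:onejump}
\E\Psi-\E^0\Psi\ge\tfrac12c_1\omega\,(k-i)_+-10\epsilon m\omega-n^{-2}.
\end{equation}
Since $g\ge g^2$, the same argument gives \eqref{eq:onejump} with $i=0$ for $\Psi=g(X_0)$. The ratio $k/m$ is bounded below independently of $\epsilon$. For small $\epsilon$, the first assertion follows from this and \eqref{eq:shorterror}.

For the variance we use the Green--Kubo formula $\sigma_n^2=\sum_{i\in\Z}\Cov(g(X_0),g(X_i))$, and its analogue for $(\sigma_n^0)^2$. Conditioning on whether $m$ consecutive jumps are all short gives two estimates. First, $|\int gv_n-\int gv_n^0|\le m\omega+n^{-2}$, so the squares of the two means differ by at most $10\epsilon m\omega$ for large $n$. Second, for both chains, $m$ steps contract $L^1$ functions of integral zero by a factor at most $m\omega+n^{-2}\le n^{-1/2}$. So the terms with $|i|\ge3m$ contribute $O(mn^{-3/2})$ to either sum. Summing \eqref{eq:onejump} over $|i|<3m$, we obtain
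\[
\sigma_n^2-(\sigma_n^0)^2\ge\tfrac12c_1\omega k^2-120\epsilon m^2\omega-o(1/n).
\]
For small $\epsilon$, the second assertion follows from \eqref{eq:shorterror}.
\end{proof}

\begin{remark}
The stability theorem in \cite[Section 6]{CF} allows arbitrary probability densities that concentrate at $0$. In that generality its hypothesis on the map cannot be dropped. Keep $T$, $g$, $K_n^0$ and $K_n^1$ as above, but use the kernel $(1-\omega)K_n^0+\omega K_n^1$ with $\omega=1/(10m_n)$. This kernel concentrates at $0$. The proof of \eqref{eq:onejump} applies to any of its stationary densities, and now $\omega k$ is bounded below. These densities therefore do not converge weakly to $\mu$.
\end{remark}

\appendix

\section{The proof of Proposition \ref{prop:volume}}\label{app:volume}

Put $\alpha'=\min\{\alpha,1\}$ and $P=P(\varphi)$. Constants may depend on $T$, $\alpha$ and $M$, but not on $m$ or $n$. The small parameters $\delta$ and $\eta$ depend only on $T$ and $\alpha$.

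Given $y=(y_1,\dots,y_m)$ with $|y_j|\le\eta$, the noisy orbit of $x$ is defined by $x_0=x$ and $x_j=Tx_{j-1}+y_j$. Put
\[
W(x,y)=\exp\sum_{j<m}\varphi(x_j),\qquad\Sigma(y)=\sum_{j=1}^m|y_j|^\alpha.
\]
Then $u_m(x)=\E\,W(x,Y)$, where the $Y_j$ are independent with density $K_n^0$. To a true orbit $\bar x_j=T^j\bar x$ we associate the box
\[
Q(\bar x,y)=\{x:|x_j-\bar x_j|\le\delta\text{ for }0\le j\le m\}.
\]
We first estimate the integral of $W$ over one box, and then sum over boxes.

\begin{lemma}\label{lem:box}
Let $\delta$ be small, and let $\eta$ be small in terms of $\delta$. For each $\bar x$ and $m$ there are linear forms $\Gamma_1,\dots,\Gamma_m$ on $\R^d$ with the following properties. They have norm at most $C$, do not depend on $y$, and vanish if $\alpha\le1$. With $\Omega=\exp(\Phi_m(\bar x)+\sum_j\Gamma_j(y_j))$, for every ball $B$ of radius $t$,
\[
\int_{Q(\bar x,y)}W(\cdot,y)\ge C^{-1}e^{-C\Sigma(y)}\Omega,\qquad\int_{Q(\bar x,y)\cap B}W(\cdot,y)\le Ct^{d_s}e^{C\Sigma(y)}\Omega.
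\]
\end{lemma}

\begin{proof}
Let $\pi^s,\pi^u$ be the projections of the splitting along the orbit of $\bar x$, and put $D_j=DT(\bar x_j)$. In this proof $\theta<1$ is a hyperbolicity constant for $T$.

\paragraph{Step 1: Coordinates on the box.}
For $x\in Q(\bar x,y)$, the deviations $\xi_j=x_j-\bar x_j\in\R^d$ satisfy
\[
\xi_{j+1}=D_j\xi_j+N_j(\xi_j)+y_{j+1},\qquad N_j(0)=0,\quad\|DN_j(\xi)\|\le C|\xi|^{\alpha'}.
\]
Put $a=\pi^s\xi_0$ and $b=\pi^u\xi_m$. Solve the stable component forwards and the unstable component backwards. The recursion with these boundary values is then equivalent to
\begin{equation}\label{eq:perron}
\xi_j=DT^ja+DT^{j-m}b+\sum_{i=1}^mG_{ji}\big(N_{i-1}(\xi_{i-1})+y_i\big),\qquad0\le j\le m.
\end{equation}
Here $G_{ji}=DT^{j-i}(\bar x_i)\pi^s$ for $i\le j$, and $G_{ji}=-DT^{j-i}(\bar x_i)\pi^u$ for $i>j$. In particular $\|G_{ji}\|\le C\theta^{|i-j|}$.

For small $\delta$, the right side of \eqref{eq:perron} is $\frac12$-Lipschitz in the supremum norm on the set $\{\max_j|\xi_j|\le\delta\}$. So $(a,b)$ determines $x\in Q(\bar x,y)$. If $|a|,|b|,\eta\le c\delta$, the right side maps this set into itself. Hence every pair with $|a|,|b|\le c\delta$ occurs.

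Convolution with $\theta^{|j|}$ is bounded on $\ell^\alpha$. This follows from subadditivity if $\alpha\le1$, and from Young's inequality otherwise. Since $|N_j(\xi_j)|\le C\delta^{\alpha'}|\xi_j|$, the nonlinear term in \eqref{eq:perron} can be absorbed, and
\begin{equation}\label{eq:lalpha}
\sum_{j=0}^m|\xi_j|^\alpha\le C(1+\Sigma(y)).
\end{equation}

\paragraph{Step 2: The Jacobian.}
Write $x=\bar x+a+w$ with $w\in E^u(\bar x)$. For fixed $a$, consider the map $F_a:w\mapsto b$. Its derivative is $\pi^uDT(x_{m-1})\cdots DT(x_0)|_{E^u(\bar x)}$.

Measure operators in an adapted norm. We show by induction that the image of $E^u(\bar x)$ after $j$ steps is the graph of a linear map $L_j:E^u(\bar x_j)\to E^s(\bar x_j)$ with $\|L_j\|\le1$. We start from $L_0=0$. Given $L_j$, put
\[
U_j=\pi^uDT(x_j)(1+L_j)=D_j|_{E^u}+O(|\xi_j|^{\alpha'}).
\]
For small $\delta$ we have $\|U_j^{-1}\|\le1$. The next graph is that of $L_{j+1}=\pi^sDT(x_j)(1+L_j)U_j^{-1}$, and
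\begin{equation}\label{eq:graph}
\|L_{j+1}\|\le\theta\|L_j\|+C|\xi_j|^{\alpha'}\le1.
\end{equation}
It follows that $DF_a=U_{m-1}\cdots U_0$. We claim that, on the box,
\begin{equation}\label{eq:weight}
\log\frac{W(x,y)}{|\det DF_a|}=\Phi_m(\bar x)+\sum_i\Gamma_i(y_i)+O(1+\Sigma(y)).
\end{equation}

If $\alpha\le1$, then $\varphi(x_j)-\log|\det U_j|=\Phi(\bar x_j)+O(|\xi_j|^\alpha)$. So \eqref{eq:weight} follows from \eqref{eq:lalpha}, with $\Gamma_i=0$.

If $1<\alpha\le2$, then \eqref{eq:graph} gives $\sum_j\|L_j\|^\alpha\le C\sum_j|\xi_j|^\alpha$. Since $\pi^uD_jL_j=0$,
\[
U_j=D_j|_{E^u}+\pi^uD^2T(\bar x_j)(\xi_j,\cdot)|_{E^u}+O\big(|\xi_j|^\alpha+|\xi_j|\,\|L_j\|\big).
\]
Hence there are uniformly bounded linear forms $\Gamma_j'$, depending only on $\bar x_j$ and $\varphi$, such that
\[
\varphi(x_j)-\log|\det U_j|=\Phi(\bar x_j)+\Gamma_j'(\xi_j)+O\big(|\xi_j|^\alpha+\|L_j\|^\alpha\big).
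\]
Sum over $j<m$ and substitute \eqref{eq:perron} into $\Gamma'_j(\xi_j)$. The boundary terms contribute $O(1)$, and the nonlinear terms contribute $O(\sum_j|\xi_j|^2)$. What remains is $\sum_i\Gamma_i(y_i)$, with $\Gamma_i=\sum_{j<m}\Gamma_j'G_{ji}$. These forms are bounded and independent of $y$. Now \eqref{eq:lalpha} gives \eqref{eq:weight}.

\paragraph{Step 3: Integration.}
Integrate first in $w$, changing variable to $b=F_a(w)$, and then in $a$. The angle between $E^s$ and $E^u$ is bounded below. By Step 1, the change of variable is injective. The range of $(a,b)$ is bounded and contains $\{|a|,|b|\le c\delta\}$. On $Q(\bar x,y)\cap B$, the variable $a$ is confined to a set of volume at most $Ct^{d_s}$. Both inequalities now follow from \eqref{eq:weight}.
\end{proof}

\begin{proof}[The proof of Proposition \ref{prop:volume}]
We use Lemma \ref{lem:box}, with $\delta$ small enough for \eqref{eq:gibbs} to hold at all radii up to $5\delta$. Since $K_n^0$ is even and $|Y_j|\le\eta$, each form $\Gamma$ from the lemma satisfies
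\begin{equation}\label{eq:average}
\E\exp\big(\Gamma(Y_j)\pm C|Y_j|^\alpha\big)=e^{O(\Delta_n)}.
\end{equation}
Call a set \emph{$\delta'$-separated} if no point of it lies in the ball $B_m(\cdot,\delta')$ around another.

\paragraph{The lower bound.}
Take a maximal $2\delta$-separated set $\{\bar x^i\}$. For every $y$ the boxes $Q(\bar x^i,y)$ are disjoint. The balls $B_m(\bar x^i,2\delta)$ cover $\T^d$, so \eqref{eq:gibbs} gives $\sum_ie^{\Phi_m(\bar x^i)}\ge C^{-1}e^{mP}$. Sum the first inequality of Lemma \ref{lem:box} over $i$, and average each term using \eqref{eq:average}. This proves \eqref{eq:lower}.

\paragraph{The upper bound.}
We first show that there is $\gamma>0$ such that
\begin{equation}\label{eq:nomax}
\max\Phi_k\le C+k(P-\gamma)\qquad(k\ge0).
\end{equation}
Since $\nu_\varphi$ is the only maximiser in \eqref{eq:pressure} and has positive entropy, $\max_\nu\int\Phi\dd\nu<P$. This maximum equals $\lim_kk^{-1}\max\Phi_k$. So $\max\Phi_k<kP$ for some $k$, and subadditivity gives \eqref{eq:nomax}. The strict inequality is an open condition on $\varphi$ in $\Cc^0$, and $\{\|\varphi\|_{\Cc^\alpha}\le M\}$ is relatively compact in $\Cc^0$ with H\"older limit points. Hence $C$ and $\gamma$ may be chosen uniformly.

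Let $B=B(x,1/n)$ and $k=\lfloor c\log n\rfloor$. Take $c$ so small that $\|DT\|_\infty^k\le n^{1/2}$ and $e^{2Mk}\le n^{1/2}$. If $m\le k$ then, since $|P|\le M$,
\[
\int_Bu_m\le Cn^{-d}e^{Mm}\le Cn^{-d+1/2}e^{mP}\le Cn^{-d_s-1/2}e^{mP}.
\]

Suppose that $m>k$, and take a maximal $(\delta/2)$-separated set $\{\bar x^i\}$. If $\eta$ is small, the shadowing lemma \cite[Section 18.1]{KH} places every noisy orbit within $\delta/2$ of a true orbit. So the boxes $Q(\bar x^i,y)$ cover $\T^d$ for every $y$.

Up to time $k$, the noisy orbits of points of $B$ stay within $n^{-1/2}\le\delta$ of the noisy orbit $(x_j)$ of the centre. Thus every box that meets $B$ has its index in
\[
\mathcal I=\{i:|T^j\bar x^i-x_j|\le2\delta\text{ for }0\le j\le k\}.
\]
This set depends on $y$ only through $y_1,\dots,y_k$. The balls $B_m(\bar x^i,\delta/4)$ with $i\in\mathcal I$ are disjoint, and they lie in a single ball $B_k(\bar x^{i_0},5\delta)$. By \eqref{eq:gibbs} and \eqref{eq:nomax},
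\[
\sum_{i\in\mathcal I}e^{\Phi_m(\bar x^i)-mP}\le C\,\nu_\varphi\big(B_k(\bar x^{i_0},5\delta)\big)\le Ce^{-\gamma k}.
\]

Now sum the second inequality of Lemma \ref{lem:box} over $i\in\mathcal I$. Average first over $y_{k+1},\dots,y_m$, using \eqref{eq:average} for each $i$. For $j\le k$ use the bound $\Gamma_j(y_j)+C|y_j|^\alpha\le C|y_j|^{\alpha'}$, which does not depend on $i$. By \eqref{eq:moments}, averaging over these $k$ variables costs a factor at most $\exp(Ckn^{-\alpha'}\log n)\le C$. We conclude that
\[
\int_Bu_m\le Cn^{-d_s}e^{-\gamma k}e^{m(P+C\Delta_n)}.
\]
This proves \eqref{eq:upper} with $\kappa=\min\{1/2,c\gamma\}$.
\end{proof}

\end{document}
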